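\documentclass[aps,pre,onecolumn,nofootinbib,11pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\PGB}{P_\text{GB}}
\newcommand{\KL}{D_\text{KL}}
\newcommand{\TV}{d_\text{TV}}
\newcommand{\s}{\sigma}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Look-Ahead Pfaffian network for provably efficient sampling\\ of two-dimensional spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sampling a spin glass at low temperature is a standard challenge for generative models. Numerical work on the Nearest-Neighbours Neural Network (4N) suggests that the depth of a local autoregressive model should be set by the correlation length $\xi$. Here we introduce the Look-Ahead Pfaffian (LAP) network, which needs no training, and prove such a law for the two-dimensional Edwards-Anderson model with $N$ spins. We assume only that the disorder-averaged squared two-spin correlation decays exponentially, uniformly over open slabs of the lattice. A depth $\mathcal O(\xi\log N)$ then makes the total Kullback-Leibler divergence vanish and the Metropolis acceptance tend to one, at a cost of $\mathcal O(N\xi\log N)$ arithmetic operations per configuration. Once the partition function has been computed, exact independent samples have the same expected cost. We also show that, for Gaussian couplings, the linear 4N network has an extensive divergence at every depth.
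\end{abstract}

\maketitle

\section*{Introduction}

The equilibrium properties of a disordered magnet with spins $\s_x=\pm1$ are averages over the Gibbs-Boltzmann distribution
\begin{equation}
\PGB(\bs)=\frac1Z\exp\Big(\sum_e K_e\tau_e\Big),\qquad K_e=\beta J_e,\qquad \tau_e=\s_x\s_y\ \text{ for a bond } e=(x,y).
\end{equation}
When the couplings $J_e$ have both signs, local Monte Carlo dynamics becomes very slow on cooling. One remedy is to propose whole configurations from a generative model $Q$ that can be sampled and evaluated quickly \cite{wu,mcn}. The mean Metropolis acceptance of such proposals is
\begin{equation}\label{eq:acc}
\sum_{\bs,\bs'}\min\big[\PGB(\bs)Q(\bs'),\,\PGB(\bs')Q(\bs)\big]\ \ge\ 1-2\,\TV(\PGB,Q),
\end{equation}
where $\TV(P,Q)=\frac12\sum|P-Q|$. To guarantee a high acceptance one must therefore control the total error of the model, which is much more demanding than controlling its error per spin.

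Del Bono, Ricci-Tersenghi and Zamponi \cite{4N} proposed a local architecture, called 4N, and tested it on the two-dimensional Edwards-Anderson (EA) model. They observed that its error decays with the depth $\ell$ on a scale roughly proportional to the spin-glass correlation length $\xi$, and inferred that sampling has linear cost when $\xi$ is finite. This rule is empirical, and it is not obvious. The length $\xi$ describes pairs of spins, while an autoregressive model conditions on whole rows. The monotonicity inequalities that relate the two in a ferromagnet fail in the presence of frustration.

In this paper we prove a law of this kind for a new architecture. The main tool is an inequality, valid for every choice of couplings, that bounds the total error of the network by two-spin correlations. It gives near-linear sampling at every temperature at which $\xi$ is finite, with a depth linear in $\xi$ and logarithmic in $N$. All results are analytical. Costs are counted in exact arithmetic operations.

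\section*{State of the art}

Four families of methods are relevant for a square lattice of $N=L^2$ spins.
\begin{itemize}
\item \textbf{Trained autoregressive networks.} TwoBo \cite{twobo} has $\mathcal O(N^{3/2})$ parameters. The 4N network \cite{4N} has $\mathcal O(N\ell)$ parameters, uses $\mathcal O(N\ell^2)$ operations per configuration, and was trained on parallel tempering data. The accuracy of both was assessed numerically. The memory needed for an exact autoregressive representation is known, and does not depend on $\xi$ \cite{kim}.
\item \textbf{Tensor network Monte Carlo} \cite{frias,chen} has linear cost at fixed bond dimension and works well on large lattices. We know of no proof of which bond dimension suffices for the spin glass.
\item \textbf{Pfaffian samplers} are exact at all temperatures. Nested dissection costs $\mathcal O(N^{3/2})$ \cite{wilson,tm}, and a recent spin-by-spin autoregressive sampler costs $\mathcal O(N^{5/2})$ \cite{liu}. Fast matrix multiplication lowers the exponent to $\omega/2$ \cite{ms}, which is at most $9/8$ by the bound on $\omega$ in Ref.~\cite{omega}.
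\item \textbf{Samplers based on spatial mixing} \cite{aj,bk,eegp} use local operations. They require that a whole boundary, or a whole distant region, have little influence. Decay of two-spin correlations does not directly provide this.
\end{itemize}
To our knowledge, no near-linear sampler for the EA model has been derived from a finite correlation length. Our construction uses nested dissection as in Refs.~\cite{wilson,tm}, an auxiliary spin for boundary fields as in Ref.~\cite{liu}, and an error analysis in which the system is grown step by step, as in Refs.~\cite{bk,eegp}. The main new ingredient is Theorem~\ref{th:det}.

\section*{Results}

\subsection*{The LAP architecture}

We consider the $L\times L$ lattice with open boundaries and no external field. Rows are numbered from the top and grouped into bands of $\ell$ rows, the last band possibly being shorter. We call $\ell$ the depth.

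The bands are generated in order. To generate band $k$, the network deletes all rows below band $k+1$. It samples bands $k$ and $k+1$ exactly, given the rows above them, and discards band $k+1$. The resulting distribution is
\begin{equation}\label{eq:model}
P_\ell(\bs)=\prod_k P^{[k+1]}(\text{band }k\mid\text{bands }1,\dots,k-1),
\end{equation}
where $P^{[k+1]}$ is the Gibbs-Boltzmann distribution of the open rectangle formed by the first $k+1$ bands, or by all bands if there are fewer. For $\ell\ge L/2$ we have $P_\ell=\PGB$.

The network is an arithmetic circuit whose hidden variables are correlation matrices. Its nonlinearity comes from the identity of Groeneveld, Boel and Kasteleyn \cite{gbk}: for four spins in cyclic order around a face of a planar zero-field Ising model,
\begin{equation}\label{eq:gbk}
\av{\s_1\s_2\s_3\s_4}=\av{\s_1\s_2}\av{\s_3\s_4}-\av{\s_1\s_3}\av{\s_2\s_4}+\av{\s_1\s_4}\av{\s_2\s_3}.
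\end{equation}
This is an identity between rational functions of the $\tanh K_e$, so it holds for couplings of either sign.

\begin{proposition}\label{pr:cost}
For $1\le\ell\le L$, the network has $\mathcal O(N\log 2\ell)$ weights, which are computed from the couplings in $\mathcal O(N\ell)$ operations. Drawing a configuration from $P_\ell$ and evaluating $P_\ell(\bs)$ each take $\mathcal O(N\ell)$ operations.
\end{proposition}

All proofs are given in the Methods section.

\subsection*{The benchmark model and its correlation length}

In the EA model the $J_e$ are independent and identically distributed, with a law symmetric under $J\to-J$. This covers the Gaussian and $\pm1$ couplings of Ref.~\cite{4N}. An overline denotes the disorder average.

List the horizontal bonds in reading order as $e_1,\dots,e_M$, where $M=L(L-1)$. For $0\le p\le n\le M$, the \emph{slab} $\Lambda(p,n)$ is the lattice in which all horizontal couplings except those of $e_{p+1},\dots,e_n$ are set to zero. Its \emph{core} extends from the row of $e_p$ to the row of $e_{n+1}$, where $e_0$ is assigned to row $1$ and $e_{M+1}$ to row $L$. The core is an open rectangle, with some bonds missing from its first and last rows. The rest of the slab consists of dangling chains. These do not affect the core, and they multiply $Z$ by a factor independent of the signs of the couplings.

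Let $G_*(r)$ be the maximum of $\overline{\av{\s_x\s_y}^2}$ over all slabs and all sites $x,y$ of the core that are at least $r$ rows apart. We say that the correlation length is at most $\xi$ if, for some constant $A\ge1$,
\begin{equation}\label{eq:xi}
G_*(r)\le A\,e^{-r/\xi}\qquad\text{for all } r \text{ and } L.
\end{equation}
The quantity $\overline{\av{\s_x\s_y}^2}$ is the overlap correlation studied in Ref.~\cite{4N}. Equation~\eqref{eq:xi} asks that its decay be uniform over positions and slabs. No spins are fixed in this condition.

\subsection*{Kullback-Leibler divergence}

To \emph{flip} a plaquette is to reverse the couplings crossed by a dual path from it to the outer face. This is the disorder operator of Kadanoff and Ceva \cite{kc}. Different paths are related by a gauge transformation, so $Z$ and $|\av{\s_x\s_y}|$ do not depend on the path.

For a given instance, let $\delta_r$ be the maximum of $|\av{\s_x\s_y}|$ over all slabs, all choices of at most three flipped plaquettes, and all sites of the core at least $r$ rows apart. An empty maximum is zero. Put $\kappa=\exp(2\max_e|K_e|)$.

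\begin{theorem}\label{th:det}
For arbitrary real couplings, every integer $r\ge1$ and $\ell=3r$,
\begin{equation}\label{eq:det}
\TV(\PGB,P_\ell)\le 61\,\kappa^{14}N^8\delta_r^2,\qquad
\KL(\PGB\|P_\ell)\le 61\,\kappa^{15}N^9\delta_r^2 .
\end{equation}
\end{theorem}

The prefactors are polynomial in $N$, although a row has $2^L$ configurations. It is also essential that only three plaquettes are flipped, because $\delta_r$ then involves only polynomially many systems.

\subsection*{Depth and correlation length}

Fix $0<\varepsilon<1$, and let $J_*$ be such that $\max_e|J_e|\le J_*$ with probability at least $1-\varepsilon/2$. One can take $J_*=1$ for $\pm1$ couplings and $J_*=\sqrt{2\ln(8N/\varepsilon)}$ for standard Gaussian ones.

\begin{theorem}\label{th:depth}
Assume Eq.~\eqref{eq:xi} and set
\begin{equation}\label{eq:depth}
\ell=3\Big\lceil \xi\Big(16\ln N+30\beta J_*+\ln\frac{122A}{\varepsilon^2}\Big)\Big\rceil .
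\end{equation}
With probability at least $1-\varepsilon$ over the couplings, both $\KL(\PGB\|P_\ell)$ and $\TV(\PGB,P_\ell)$ are at most $\varepsilon$.
\end{theorem}

For both coupling laws, at fixed $\beta$ and $\varepsilon$, the depth is $(48+o(1))\,\xi\ln N$. The leading coefficient does not depend on the temperature. The network then has $\mathcal O(N\log\log N)$ weights, and each configuration costs $\mathcal O(N\xi\log N)$ operations, including the computation of the weights. By Eq.~\eqref{eq:acc}, the mean acceptance is at least $1-2\varepsilon$. The distributions of the energy and of the overlap are reproduced within $\varepsilon$ and $2\varepsilon$ in total variation.

\subsection*{Exact sampling}

The remaining bias can be removed without a Markov chain.

\begin{theorem}\label{th:exact}
There is an algorithm that computes $Z$ once, in $\mathcal O(N^{3/2})$ operations, and then outputs independent samples distributed exactly as $\PGB$, for every instance. Suppose that Eq.~\eqref{eq:xi} holds at a fixed $\beta$, for $\pm1$ or Gaussian couplings. Then, with probability at least $1-1/N$ over the couplings, the expected cost per sample is $\mathcal O(N\xi\log N)$.
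\end{theorem}

Here the correlation length affects only the running time.

\subsection*{Comparison with 4N}

With the identity activations used in Ref.~\cite{4N}, the conditional log-odds of each spin in 4N is linear in the earlier spins. No increase in depth can compensate for this restriction.

\begin{proposition}\label{pr:floor}
Take Gaussian couplings, any $\beta>0$, $L\ge4$, and any ordering of the spins chosen independently of the couplings. Let $\mathcal Q$ be the class of autoregressive models with affine conditional log-odds in that ordering. There is $c(\beta)>0$ such that, for every $\ell$,
\begin{equation}\label{eq:floor}
\overline{\inf_{Q\in\mathcal Q}\KL(\PGB\|Q)}\ge c(\beta)\,N,
\qquad\text{whereas}\qquad
\overline{\KL(\PGB\|P_\ell)}\le 2\beta\,\overline{|J|}\,\frac N\ell .
\end{equation}
\end{proposition}

Neither bound uses Eq.~\eqref{eq:xi}. The constant $c(\beta)$ that we obtain is very small, so there is no conflict with the good accuracy reported for 4N on small lattices.

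\section*{Discussion}

The LAP network improves on 4N for the two-dimensional EA model in three ways. (i)~Its weights are computed directly, with no equilibrium data. (ii)~At depth $\ell$, the number of weights falls from $\mathcal O(N\ell)$ to $\mathcal O(N\log 2\ell)$, and the cost from $\mathcal O(N\ell^2)$ to $\mathcal O(N\ell)$. (iii)~The relation between depth and correlation length is a theorem, and it controls the total error. Whenever Eq.~\eqref{eq:xi} holds, the cost per sample is also lower by a power of $N$ than the bounds for Pfaffian samplers quoted above.

Equation~\eqref{eq:xi} is an assumption. For $\pm1$ couplings it holds when $\beta<\frac12\ln(1+\sqrt2)$, because correlations are bounded by those of the ferromagnet \cite{ginibre}. Simulations indicate that the correlation length diverges only at zero temperature \cite{fern}, but we do not prove this. We also prove no matching lower bound on the depth, and we have not optimized the constants or analyzed rounding errors. Finally, our construction relies on planarity and zero field, whereas 4N can be defined on any graph. Whether two-spin correlations control autoregressive sampling in three dimensions is left open.

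\section*{Methods}

\subsection*{Details of the LAP architecture}

We prove Proposition~\ref{pr:cost}, starting from two basic operations.

\emph{Merging.} Let $\Gamma$ be a connected graph drawn on the sphere. Call a set $E$ of bonds \emph{linked} if its dual edges form a connected set. For example, the bonds touching a connected set of spins are linked. The endpoints of a linked set lie on one face of $\Gamma\setminus E$. Let $C$ be their correlation matrix in $\Gamma\setminus E$. Their four-spin averages are functions of $C$, because they factorize over components and Eq.~\eqref{eq:gbk} applies in each component. Restoring a bond $(a,b)\in E$ with $t=\tanh K$ gives
\begin{equation}\label{eq:cell}
C_{cd}\to\frac{C_{cd}+t\av{\s_a\s_b\s_c\s_d}}{1+tC_{ab}},\qquad Z\to Z\,(1+tC_{ab})\cosh K,
\end{equation}
at cost $\mathcal O(|E|^2)$. A linked set can be reduced to any linked subset, or to the empty set, one bond at a time while staying linked. We call this a merge. It costs $\mathcal O(|E|^3)$.

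\emph{Sampling a tree of bonds.} Suppose that $E$ is a tree, listed so that consecutive bonds share a face. If $E$ is a single bond $(a,b)$, then $\tau=\pm1$ has probability proportional to $(1\pm t)(1\pm C_{ab})$. Otherwise split the list into halves $E_1,E_2$, both of which are linked. Restore $E_2$ and sample $E_1$ recursively. Then return to $C$, restore $E_1$ with $t_e=\tau_e$, and sample $E_2$ recursively. Setting $t_e=\tau_e$ conditions on the sampled values, and the denominators stay positive because $E$ is a tree. The cost obeys $T(h)=2T(h/2)+\mathcal O(h^3)$, so it is $\mathcal O(|E|^3)$.

Spins already fixed act as fields on the perimeter of the remaining region. We represent these fields by bonds, possibly of zero strength, to a ghost spin $\s_0=1$ placed outside. This keeps the graph planar. Cut the window formed by two bands, along separator columns, into $\mathcal O(L/\ell)$ tiles with sides $\mathcal O(\ell)$. Split each tile recursively by its middle column and middle row, alternately. Rectangles of bounded size are treated by enumeration. The network performs the following steps.

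\begin{enumerate}
\item \textbf{Compute the weights.} These are $Z$ and the perimeter correlation matrix of each rectangle in the recursion, taken in isolation. The bonds touching the splitting line or the ghost are linked, and deleting them leaves the two halves and isolated spins. One merge therefore gives the data of a rectangle from those of its halves. A tile needs $\mathcal O(\ell^3)$ operations and $\mathcal O(\ell^2\log2\ell)$ numbers.
\item \textbf{Sweep from right to left.} Consider the part of the window to the right of a separator, with the fields on its top row. Compute its $Z$ and the correlation matrix of its left column and the ghost. Each new tile takes one merge of size $\mathcal O(\ell)$. Here $E$ consists of the bonds touching the separator to the right of the tile, the ghost bonds on top of the tile, and zero-strength ghost bonds on its left side. The last of these are not restored.
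\item \textbf{Sample the separators from left to right.} Use the same set $E$, with the actual fields on the left side. Let $x_1,x_2,\dots$ be the separator spins from the top, and $x_i'$ their right neighbours. Merge down to the tree $(0,x_1),(x_1,x_1'),(x_1,x_2),(x_2,x_2'),\dots$, sample it, and keep the spins $x_i$.
\item \textbf{Fill the tiles.} Sample each splitting line in the same way, using the set $E$ of step 1 with the actual fields. This costs $\mathcal O(\ell^3)$ per tile.
\end{enumerate}

Each factor in Eq.~\eqref{eq:model} is an explicit Boltzmann weight times a ratio of two partition functions. These belong to band $k+1$ and to the window, each with fields on its top row, and steps 1 and 2 provide them. There are $\mathcal O(N/\ell^2)$ tiles in all, which proves the proposition.

\subsection*{Distant flips are nearly independent}

We turn to Theorem~\ref{th:det}, which we prove by adding the horizontal bonds one at a time. Fix $n<M$, let $m$ be the row of $e_{n+1}$, and write $\delta=\delta_r$. The core of $\Lambda(0,n)$ is the rectangle of rows $1,\dots,m$, and we keep its zero-strength bonds as edges. Its faces are the plaquettes and the outer face $o$, and there are fewer than $N$ of them. Plaquette row $i$ lies between spin rows $i$ and $i+1$.

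For a list $X$ of faces, let $Z_X$ be the partition function after flipping each of them, and put $\rho_X=Z_X/Z$. Flipping $o$, or flipping a face twice, has no effect. We often use the bound $|t|/(1-|t|)\le\kappa/2$ for $t=\tanh K_e$. Lemmas~\ref{le:local} and~\ref{le:cut} assume that
\begin{equation}\label{eq:small}
N\kappa\delta\le1/2 .
\end{equation}

\begin{lemma}\label{le:local}
Let $X$ lie in plaquette rows $\le i$ and $Y$ in plaquette rows $\ge j$, with $j-i\ge r$ and $|X|+|Y|\le3$. Then $\rho_{XY}\ge\frac12\rho_X\rho_Y$.
\end{lemma}

\begin{proof}
Let $\Phi(p,n')=\ln[Z_{XY}Z/(Z_XZ_Y)]$ in the slab $\Lambda(p,n')$. It vanishes for $p=i(L-1)$, because $X$ can then be flipped along upward paths that cross only zero couplings. It vanishes for $n'\le j(L-1)$, because $Y$ can be flipped along downward paths in the same way. Hence $\Phi(0,n)$ is a sum of at most $N^2/4$ mixed second differences of $\Phi$.

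Each difference corresponds to adding a bond $e$ in the first row and a bond $f$ in the last row of a core, more than $r$ rows apart. For each of the four partition functions in $\Phi$, the mixed difference of its logarithm is
\[
\ln\left[1+\frac{t_et_f\,(\av{\tau_e\tau_f}-\av{\tau_e}\av{\tau_f})}{(1+t_e\av{\tau_e})(1+t_f\av{\tau_f})}\right].
\]
The four endpoints lie on the outer face, so Eq.~\eqref{eq:gbk} bounds the covariance in modulus by $2\delta^2$. The fraction is thus at most $\kappa^2\delta^2/2$ in modulus, and the logarithm at most $\kappa^2\delta^2$. It follows that $|\Phi(0,n)|\le N^2\kappa^2\delta^2\le1/4$.
\end{proof}

\subsection*{Choice of a cut}

Because of frustration, the ratios $\rho_X$ can be very large. We need a dual path across the lattice on which they are controlled.

Suppose that $m>3r$. An \emph{admissible cut} is a partition of the rectangle into two connected sets, where the upper set $\Omega$ contains all rows $\le m-3r$ and no site of the last $r$ rows. The bonds between the two sets form a minimal edge cut, which contains a bond of the left column. They are therefore dual to a simple cycle through $o$. Write its faces as $u_0=o,u_1,\dots,u_\nu=o$, where $\nu+1\le N$.

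\begin{lemma}\label{le:cut}
Put $R=3N\kappa^3$. There is an admissible cut such that $\rho_a\rho_b\rho_{ab}\le3\kappa NR^4$ for all faces $a,b$ on it.
\end{lemma}

The proof uses the level sets of $\rho$, an idea suggested by Seb\H{o}'s description of minimum joins \cite{sebo}. It starts from two path-switching inequalities, of the types found in Refs.~\cite{bulatov} and~\cite{simon}.

\begin{proof}
\emph{Step 1: switching.} By the low-temperature expansion, $Z_X$ is a constant times $\sum_F\prod_{f\in F}e^{-2K_f}$. The sum runs over the sets $F$ of dual edges whose odd-degree plaquettes are those flipped in $X$. All terms are positive. We claim that
\begin{align}
\rho_X\rho_{Xabcd}&\le\rho_{Xab}\rho_{Xcd}+\rho_{Xac}\rho_{Xbd}+\rho_{Xad}\rho_{Xbc},\label{eq:four}\\
\rho_u&\le\sum_{z\in\Sigma}\rho_{uz}\rho_z\quad\text{if $\Sigma$ meets every dual path from the plaquette $u$ to $o$.}\label{eq:simon}
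\end{align}
If two of $a,b,c,d$ coincide, the left side of Eq.~\eqref{eq:four} appears on the right. Otherwise take a pair $(F,F')$ contributing to the left side. The symmetric difference $F\triangle F'$ has odd degree exactly at $a,b,c,d$. It contains a path from $a$ to one of the other three, which we choose by a rule depending only on $F\triangle F'$. Exchanging $F$ and $F'$ along this path preserves the product of the weights, is injective, and gives a pair contributing to the right side. For Eq.~\eqref{eq:simon}, take a pair contributing to $Z_uZ$, and exchange along a path from $u$ to $o$ stopped at its first face in $\Sigma$.

Fix faces $u,z$ and put $\varphi(w)=\rho_{uzw}/\rho_w$. Flipping two neighbouring faces $w,w'$ reverses one bond, so it changes any partition function by a factor between $\kappa^{-1}$ and $\kappa$. Equation~\eqref{eq:four} with $X=w'$ and $(a,b,c,d)=(w,w',u,z)$ gives $\rho_{w'}\rho_{uzw}\le\rho_w\rho_{uzw'}+2\kappa\rho_u\rho_z$. By symmetry in $w,w'$,
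\begin{equation}\label{eq:grad}
|\varphi(w)-\varphi(w')|\le\frac{2\kappa\,\rho_u\rho_z}{\rho_w\rho_{w'}} .
\end{equation}

\emph{Step 2: good faces.} Let $\lambda_u$ be the maximum, over dual paths from $u$ to $o$, of the smallest $\rho_w$ on the path, endpoints included. Then $\lambda_u\le\rho_o=1$. Call $u$ \emph{good} if $\rho_u\le R\lambda_u$, and \emph{bad} otherwise. The face $o$ is good.

Let $a,b$ be good. Sum Eq.~\eqref{eq:grad}, with $(u,z)=(a,o)$, along an optimal simple path from $o$ to $b$. This gives $\rho_{ab}/\rho_b\le\rho_a(1+2\kappa N/\lambda_b^2)$, and hence
\begin{equation}\label{eq:good}
\rho_a\rho_b\rho_{ab}\le3\kappa N\rho_a^2\,(\rho_b/\lambda_b)^2\le3\kappa NR^4 .
\end{equation}

\emph{Step 3: bad clusters are short.} Consider a cluster of bad plaquettes connected through shared corners. We claim that its rows differ by less than $2r$.

Two of its plaquettes $w,w'$ that share a corner are joined by a dual path of at most two steps. On this path $\rho\ge\rho_w/\kappa^2>R\lambda_w/\kappa^2\ge\lambda_w$. Thus $\lambda_{w'}\ge\lambda_w$, and by symmetry $\lambda_w$ takes a single value $\lambda$ on the cluster. Moreover, any two plaquettes of the cluster are joined by a simple dual path on which $\rho\ge R\lambda/\kappa^2$.

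If the claim fails, the cluster contains a plaquette $u$, another at least $r$ rows above it, and another at least $r$ rows below it. Every path from $u$ to $o$ meets the set $\{z:\rho_z\le\lambda\}$. By Eq.~\eqref{eq:simon}, there is a face $z$ with $\rho_z\le\lambda$ and $\rho_{uz}\ge\rho_u/(N\lambda)$. Choose $v$ in the cluster at least $r$ rows from $u$, on the side opposite to $z$. Either side will do if $z=o$ or if $z$ is in the row of $u$. Lemma~\ref{le:local} gives
\[
\varphi(v)\ge\frac{\rho_{uz}}2\ge\frac{\rho_u}{2N\lambda}.
\]
On the other hand, $\varphi(u)=\rho_z/\rho_u\le\rho_u/(R^2\lambda)$, because $u$ is bad. Summing Eq.~\eqref{eq:grad} along the path from $u$ to $v$ gives
\[
\varphi(v)\le(1+2N\kappa^5)\frac{\rho_u}{R^2\lambda}\le\frac{\rho_u}{3N\lambda}.
\]
This contradiction proves the claim.

\emph{Step 4: the cut.} Let $V$ consist of the last $r$ rows, together with all corners of the bad clusters that touch them. The set $V$ is connected, and by Step 3 it avoids the rows $\le m-3r$. Let $\Omega$ be the component of the complement of $V$ that contains these rows. Every other component is adjacent to $V$, so the complement of $\Omega$ is connected and the cut is admissible. A plaquette on the cut has one corner in $V$ and one outside $V$, so it is good. Equation~\eqref{eq:good} completes the proof.
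\end{proof}

\subsection*{A two-replica identity}

The next identity is a form of the known matchgate identities \cite{cai}. We prove it using the two-replica cluster symmetry that underlies Houdayer's algorithm \cite{houdayer}.

\begin{lemma}\label{le:rep}
Mark $I$ spins in cyclic order on the outer face of a connected planar zero-field model. Let $W(s)$ be the partition function with these spins fixed to $s$, and let $\Theta_j$ reverse $s_1,\dots,s_j$. Then, for all $s,\tilde s$,
\begin{equation}\label{eq:rep}
\sum_{j=1}^I s_j\tilde s_j\big[W(\Theta_js)W(\Theta_j\tilde s)-W(\Theta_{j-1}s)W(\Theta_{j-1}\tilde s)\big]=0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $q_j=s_j\tilde s_j$ and $\Xi_j=W(\Theta_js)W(\Theta_j\tilde s)$. Since $\Xi_0=\Xi_I$, the sum equals $\sum_j(q_j-q_{j+1})\Xi_j$, with cyclic indices. Expand $\Xi_j$ over two replicas $\s,\tilde\s$, and let $\Xi_j(q)$ be the contribution of a fixed overlap field $q_x=\s_x\tilde\s_x$. At fixed $q$, the bond $(x,y)$ has coupling $K_{xy}(1+q_xq_y)$, which vanishes on the domain walls of $q$.

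Draw disjoint rays from the marks to infinity, and call the region between rays $j$ and $j+1$ sector $j$. Treat the sectors as distinct dual vertices, and orient the walls with $q=+1$ on their left. The net outflow is zero at inner faces and, up to a common sign, $(q_j-q_{j+1})/2$ at sector $j$. So $q_j-q_{j+1}$ sums to zero over the sectors in each connected component of the walls.

If sectors $j<j'$ belong to one component, a wall separates the marks $j+1,\dots,j'$ from the others. Reversing both replicas on that side of the wall shows that $\Xi_j(q)=\Xi_{j'}(q)$. The sum therefore vanishes for each $q$.
\end{proof}

\subsection*{Effect of one added bond}

Let $P_n$ be the Gibbs-Boltzmann distribution of $\Lambda(0,n)$. Take an admissible cut, and let $f_j$ be the bond between the faces $u_{j-1}$ and $u_j$. Let $P_n^{ij}$ be the distribution obtained by reversing the couplings of the cut bonds between $u_i$ and $u_j$.

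\begin{lemma}\label{le:bond}
For any admissible cut, the marginals on $\Omega$ satisfy, for every configuration,
\begin{equation}\label{eq:bond}
|P_{n+1}-P_n|\le\frac{\kappa\delta^2}{2}\sum_{i,j=0}^{\nu}\rho_{u_i}\rho_{u_j}\rho_{u_iu_j}\,P_n^{ij}.
\end{equation}
\end{lemma}

\begin{proof}
Let $x_j$ be the endpoint of $f_j$ in $\Omega$. Form a planar graph from the complement of $\Omega$ and the cut bonds, giving each $f_j$ its own copy $s_j$ of the spin $x_j$. The spins $s_1,\dots,s_\nu$ and the two spins $y_1,y_2$ of $e_{n+1}$, suitably labelled, lie in cyclic order on its outer face.

Let $D(s)$ be the partition function of this graph at fixed $s$. Let $D_1,D_2,D_{12}$ be the same sum with $y_1$, $y_2$ or $y_1y_2$ inserted. Under $s\to-s$, the functions $D,D_{12}$ are even and $D_1,D_2$ are odd. Define
\[
[D',D'']=\sum_{j=1}^\nu s_j\tilde s_j\big[D'(\Theta_js)D''(\Theta_j\tilde s)-D'(\Theta_{j-1}s)D''(\Theta_{j-1}\tilde s)\big].
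\]
Apply Eq.~\eqref{eq:rep} with the marks $(s,y_1)$, multiply by $\tilde y_1$, and sum over $y_1,\tilde y_1$. Then apply it with the marks $(s,y_1,y_2)$, multiply by $y_1\tilde y_2$, and sum over $y_1,y_2,\tilde y_1,\tilde y_2$. The terms $j\le\nu$ give the brackets, and the remaining terms simplify by parity:
\begin{align}
[D,D_1]+2D_1(s)D(\tilde s)&=0,\label{eq:id1}\\
[D_1,D_2]-2D(s)D_{12}(\tilde s)+2D_{12}(s)D(\tilde s)&=0.\label{eq:id2}
\end{align}

Let $U$ be the Boltzmann weight of the bonds inside $\Omega$, and let $Z$ be the partition function of the core. Set $\tilde s_j=\tilde\s_{x_j}$, multiply both identities by $U(\tilde\s)/Z$, and sum over $\tilde\s$ on $\Omega$. Then $D(\tilde s)$ becomes $1$, and $D_{12}(\tilde s)$ becomes $\av{y_1y_2}$.

Applying $\Theta_i$ amounts to reversing the couplings of $f_1,\dots,f_i$, which flips $u_i$. Hence, for $a=1,2$, the factor $\tilde s_jD_a(\Theta_i\tilde s)$ becomes $\rho_{u_i}$ times the correlation $\av{\s_{x_j}y_a}$ in the flipped system. The two sites are at least $r$ rows apart, so this is at most $\rho_{u_i}\delta$ in modulus. Each $\Theta_i$ occurs in at most two terms of a bracket. We obtain, for every $s$,
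\[
|D_1(s)|\le\delta\sum_j\rho_{u_j}D(\Theta_js),\qquad
|D_{12}(s)-\av{y_1y_2}D(s)|\le\delta\sum_i\rho_{u_i}|D_1(\Theta_is)| .
\]
Finally, with $t=\tanh K_{e_{n+1}}$ and $s_j=\s_{x_j}$, the marginals on $\Omega$ obey
\[
P_{n+1}-P_n=\frac{t}{1+t\av{y_1y_2}}\,\frac{U\,(D_{12}-\av{y_1y_2}D)}{Z},\qquad
\frac{U\,D(\Theta_j\Theta_is)}Z=\rho_{u_iu_j}P_n^{ij}.
\]
Combining these four relations gives Eq.~\eqref{eq:bond}.
\end{proof}

\subsection*{Proof of Theorem~\ref{th:det}}

Let $n_k=(L-1)\min(k\ell,L)$, so that $P_{n_k}$ restricted to the first $k$ bands is $P^{[k]}$. Let $Q_{k,n}$ be the distribution that draws the first $k$ bands from $P_n$ and the later bands from the factors of Eq.~\eqref{eq:model}. Then $Q_{1,n_2}=P_\ell$ and $Q_{k,n_{k+2}}=Q_{k+1,n_{k+2}}$. If $k$ is the last band, $Q_{k,M}=\PGB$. Thus $\PGB-P_\ell$ is a sum of at most $N$ differences $Q_{k,n+1}-Q_{k,n}$ with $n_{k+1}\le n<n_{k+2}$.

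In each difference, $e_{n+1}$ lies in a row $m>(k+1)\ell$. The first $k$ bands are therefore contained in $\Omega$ for every admissible cut. Sum Eq.~\eqref{eq:bond} over the other spins of $\Omega$, multiply by the factors of the later bands, and sum over $n$. This gives
\begin{equation}\label{eq:dom}
|\PGB(\bs)-P_\ell(\bs)|\le\mu(\bs),
\end{equation}
where $\mu$ is an explicit nonnegative combination of at most $N^3$ probability distributions. If Eq.~\eqref{eq:small} holds, we use the cuts of Lemma~\ref{le:cut}. The total mass $\eta$ of $\mu$ then satisfies
\begin{equation}\label{eq:eta}
\eta\le N^3\cdot\frac{\kappa\delta^2}2\cdot3\kappa NR^4\le122\,\kappa^{14}N^8\delta^2 .
\end{equation}
Since $\TV\le\eta/2$, the first bound in Eq.~\eqref{eq:det} follows. If Eq.~\eqref{eq:small} fails, that bound exceeds one and is trivial.

The $k$-th factor of Eq.~\eqref{eq:model} differs from the true conditional only by the deletion of the vertical bonds just below band $k+1$. This changes its logarithm by at most twice the sum of their $|K_e|$. At most $N/\ell$ bonds are involved in all, so
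\begin{equation}\label{eq:ratio}
\Big|\ln\frac{\PGB}{P_\ell}\Big|\le2\sum_{e\text{ deleted}}|K_e|\le N\ln\kappa .
\end{equation}
For $P>Q$ we have $P\ln(P/Q)\le(P-Q)[1+\ln(P/Q)]$, while terms with $P\le Q$ contribute at most zero to $\KL$. Hence $\KL\le(1+N\ln\kappa)\TV\le N\kappa\,\TV$, which is the second bound.

\subsection*{Proof of Theorem~\ref{th:depth}}

The maximum defining $\delta_r$ involves at most $N^2$ slabs, $N^3$ choices of flips and $N^2$ pairs of sites. Reversing a fixed set of couplings preserves their joint law, so $\overline{\delta_r^2}\le N^7G_*(r)$. By Markov's inequality, with probability at least $1-\varepsilon$,
\[
\delta_r^2\le2N^7Ae^{-r/\xi}/\varepsilon\qquad\text{and}\qquad\kappa\le e^{2\beta J_*}.
\]
For $r=\ell/3$ as in Eq.~\eqref{eq:depth}, these bounds give $61\kappa^{15}N^9\delta_r^2\le\varepsilon$. Theorem~\ref{th:det} concludes the proof.

\subsection*{Proof of Theorem~\ref{th:exact}}

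Compute $Z$ with the network of depth $L$. Define $\mu$ as above, using straight admissible cuts if Eq.~\eqref{eq:small} fails. Equation~\eqref{eq:dom} then holds for every instance. Each sample is produced as follows.
\begin{enumerate}
\item Draw $\bs$ from $P_\ell$, and output it with probability $\min[1,\PGB(\bs)/P_\ell(\bs)]$.
\item If it is rejected, construct $\mu$. Draw $\bs$ from $\mu/\eta$, and output it with probability $[\PGB(\bs)-P_\ell(\bs)]_+/\mu(\bs)$. Repeat this draw until it succeeds.
\end{enumerate}
Step 1 outputs $\bs$ with probability $\min(\PGB,P_\ell)$. Step 2 is reached with probability $\Delta=\TV(\PGB,P_\ell)$, and its output has law $[\PGB-P_\ell]_+/\Delta$. The two contributions add up to $\PGB$.

The measure $\mu$ is built from polynomially many partition functions and correlations of planar zero-field models, each computable in polynomial time by Pfaffians \cite{tm}. Its components can be sampled and evaluated in polynomial time by the steps in the proof of Proposition~\ref{pr:cost}. So there is an absolute constant $c\ge1$ such that constructing $\mu$, or making one draw in step 2, costs $\mathcal O(N^c)$.

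A draw succeeds with probability $\Delta/\eta$. The unconditional expected number of draws is therefore at most $\eta$, and the expected cost per sample is $\mathcal O(N\ell+\eta N^c)$. Choose $\ell$ from Eq.~\eqref{eq:depth} with $\varepsilon=N^{-c}$, so that $\ell=\mathcal O(\xi\log N)$. On the event used in the proof of Theorem~\ref{th:depth}, Eq.~\eqref{eq:small} holds and Eq.~\eqref{eq:eta} gives $\eta\le N^{-c}$. This proves the theorem.

\subsection*{Proof of Proposition~\ref{pr:floor}}

The upper bound follows by averaging the first inequality in Eq.~\eqref{eq:ratio}.

For the lower bound, take $\lfloor L/4\rfloor^2$ disjoint $4\times4$ blocks. Each has treewidth four. By the characterization of treewidth through elimination orderings \cite{bod}, some site $j$ of the block is joined to four earlier sites by paths in the block whose interior sites come after $j$. The block thus contains a tree, made of $j$ and later sites, that is attached by one bond to each of four earlier sites. Call their spins $s_1,\dots,s_4$, in order of generation.

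Consider reference couplings equal to $K_0$ on the tree, to $1$ on these four bonds, and to $0$ on the rest of the 40 bonds touching the block. As $K_0\to\infty$, the log-odds of $s_4$ given all earlier spins tends to
\[
h(s_1,s_2,s_3)=\ln\frac{\cosh(s_1+s_2+s_3+1)}{\cosh(s_1+s_2+s_3-1)} .
\]
The coefficient of $s_1s_2s_3$ in $h$ is $\frac14\ln\cosh4-\ln\cosh2<-0.49$.

Changing each of the 40 couplings by at most $\zeta$ changes the log-odds by at most $80\zeta$, whatever the other couplings are. There are finitely many possible trees. We can therefore fix absolute constants $K_0,\zeta$ such that the true log-odds is within $1/8$ of $h$ whenever these $K_e$ are within $\zeta$ of their reference values. For Gaussian couplings, this event has probability at least some $p(\beta)>0$.

On this event, fix all earlier spins other than $s_1,s_2,s_3$. An affine function has no cubic coefficient, so it misses the true log-odds by more than $1/3$ at one of the eight values of $(s_1,s_2,s_3)$. That value has conditional probability bounded below by an absolute constant, because all couplings touching these spins are bounded. The true log-odds is bounded too. Hence the term of $s_4$ in the chain rule for $\KL(\PGB\|Q)$ is at least an absolute constant $c_0>0$, for every $Q\in\mathcal Q$. All terms in the chain rule are nonnegative. Summing over the blocks and averaging gives the lower bound $c_0\,p(\beta)\lfloor L/4\rfloor^2\ge c(\beta)N$.

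\end{document}
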